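\documentclass[10pt,a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{{\mathscr L}^{d}}
\newcommand{\W}{\mathcal W}
\newcommand{\Mom}{\mathsf M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup^*}
\newcommand{\uh}{\underline h}
\newcommand{\diam}{\operatorname{diam}}

\title{Sharp conditions for finiteness and convergence of modified Wasserstein distances with a mobility defined on a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
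We consider the pseudo-distances obtained by inserting a concave mobility, defined on a bounded interval, in the dynamical formulation of the $p$-Wasserstein distance. Lisini and Marigonda \cite{LM} gave sufficient conditions for finiteness and convergence in $\R^d$ and, when $p=2$, in smooth bounded convex domains. We obtain necessary and sufficient conditions, for every $p>1$ and every concave mobility. In $\R^d$ the role of the $p$-moment is taken by an explicit nonlinear moment, which is estimated by the distance from above and from below. For a finite reference measure, the space of densities of given mass is bounded exactly when an $L^1$--$L^q$ Poincar\'e inequality holds. In bounded Lipschitz domains we also find the optimal modulus of continuity of the distance with respect to $W_1$.
\end{abstract}

\section{Introduction}

In \cite{LM}, Lisini and Marigonda extend the transport distances of Dolbeault, Nazaret and Savar\'e \cite{DNS} to mobilities which confine the density to a bounded interval. After a normalization this interval is $[0,1]$. Given $p\in(1,+\infty)$, a reference measure $\gamma$ on $\R^d$ and a concave mobility $h:[0,1]\to[0,+\infty)$, the distance between two densities $0\le\rho_0,\rho_1\le1$ is given by
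\begin{equation}\label{intro:W}
\W^p(\rho_0,\rho_1)=\inf\Big\{\int_0^1\!\!\int\frac{|w_t|^p}{h(\rho_t)^{p-1}}\dd\gamma\dd t:\ \partial_t(\rho_t\gamma)+\nabla\cdot(w_t\gamma)=0\Big\},
\end{equation}
where the curves join $\rho_0$ to $\rho_1$ and satisfy $0\le\rho_t\le1$. With $h(\rho)=\rho$ and no upper constraint, this is the Benamou--Brenier formula \cite{BB} for the Wasserstein distance $W_p$. The model case here is $h(\rho)=\rho(1-\rho)$, which occurs in the gradient flow formulation of Cahn--Hilliard equations \cite{LMS}.

The infimum in \eqref{intro:W} may be $+\infty$. One therefore needs to know which densities are at finite distance, and which sequences converge. The main results of \cite{LM} give sufficient conditions in two cases. For $\gamma=\Leb$, densities with equal mass and finite $p$-moments are at finite distance, and weak$^*$ convergence together with convergence of the $p$-moments implies convergence for $\W$ \cite[Theorems 4.1, 4.2]{LM}. For $p=2$ and the Lebesgue measure on a smooth bounded convex domain, the densities of given mass form a bounded set on which $\W$ induces the weak$^*$ topology \cite[Theorems 4.3, 4.4]{LM}. The second pair of results is proved by means of the heat flow.

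Related sufficient conditions appear in \cite[Section 5.4]{DNS}, in \cite[Section 3.4]{CLSS} for bounded convex domains, and in \cite{ZM} for systems on the line. For $h(\rho)=\rho^\alpha$ on $[0,+\infty)$, it is shown in \cite{DNS} that the distance controls some moments, that the mass is conserved if $d(1-\alpha)<q:=p/(p-1)$, and that it can be lost if $d(1-\alpha)>q$. The convergence theorem of \cite{LM} is still used in its convex form in the recent paper \cite{GHL}, while \cite{Mu} proves evolution variational inequalities in smooth non-convex domains for pairs at finite distance. We are not aware of earlier conditions which are both necessary and sufficient for a general mobility.

Our method is to eliminate the time variable. The starting point is the linear interpolation with which Peyre \cite{Pe}, and Ledoux \cite{Le} for general $p$, bound $W_p$ by a weighted negative Sobolev norm. The new ingredient is Lemma \ref{lem:key}. In order to send a flux through a full or empty region, we first bring the density there towards $1/2$, using the particles and the vacancies available where $\rho_0\ne\rho_1$. Both operations are encoded by two scalar inequalities, which can be checked with explicit kernels.

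The principal results are the following; the precise statements are in Sections \ref{sec:static} and \ref{sec:finite}.
\begin{itemize}
\item For every $\gamma$, the distance is equivalent to a static quantity, with constants $1/2$ and $p$ (Theorem \ref{th:static}). In every convex domain it is bounded, with a dimension-free constant, by the Wasserstein distance between the positive and the negative part of $\rho_1-\rho_0$ (Theorem \ref{th:convex}).

\item Let $\gamma=\Leb$. We associate with $h$ a moment $\Mom_h$, bounded by a multiple of the $p$-moment, such that for densities of equal mass
\[
\W^p(\rho_0,\rho_1)\le C\big(\Mom_h(\rho_0)+\Mom_h(\rho_1)\big),\qquad
\Mom_h(\rho_1)\le C\big(\Mom_h(\rho_0)+\W^p(\rho_0,\rho_1)\big)
\]
(Theorem \ref{th:conn}). Curves of finite action conserve the mass if and only if
\begin{equation}\label{confining}
d=1\qquad\text{or}\qquad\int_0^{1/2}\big(s^{1/p}h(s)^{1/q}\big)^{-d/(d-1)}\dd s=+\infty .
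\end{equation}
In this case convergence for $\W$ means weak$^*$ convergence and convergence of $\Mom_h$ (Theorem \ref{th:conv1}). Otherwise all integrable densities are at finite distance, and convergence is characterized in Theorem \ref{th:conv2}.

\item If $\gamma=\Leb$ and $h(s)\le Ls$, as in the model case, then $\W$ and $W_p$ have the same pairs of integrable densities at finite distance and the same convergent sequences. No moment is required (Theorem \ref{th:Wp}).

\item For every finite $\gamma$, the diameter of the set of densities of given mass is comparable to the best constant in $\|\zeta-\bar\zeta\|_{L^1(\gamma)}\le P\|\nabla\zeta\|_{L^q(\gamma)}$. For the Lebesgue measure on any open set of finite volume, finiteness of $\W$, boundedness, metrization of the weak$^*$ topology and $P<+\infty$ are all equivalent (Theorems \ref{th:bounded} and \ref{th:compact}).

\item In a bounded Lipschitz domain we determine, up to constants, the modulus of continuity of $\W$ with respect to $W_1$ (Theorem \ref{th:modulus}). For $h(\rho)=\rho^\alpha(1-\rho)^\beta$ the optimal H\"older exponent is
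\begin{equation}\label{exponent}
\frac1p+\frac1q\min\Big\{1-\alpha,\ 1-\beta,\ \frac1{d+1}\Big\}.
\end{equation}
\end{itemize}

The paper \cite{LM} also allows anisotropic action densities. All our upper bounds, and Theorems \ref{th:static}, \ref{th:bounded} and \ref{th:compact} in full, hold in that generality. The other lower bounds concern the action in \eqref{intro:W}. When $h(s)/s$ is unbounded and both densities have infinite moment $\Mom_h$, or when the masses are infinite, the only necessary and sufficient condition for finiteness that we obtain is the variational one of Theorem \ref{th:static}.

\section{Preliminaries}

In this Section we fix the notation and recall what we need from \cite{LM}.

\subsection{Notation}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $|E|$ for the Lebesgue measure of $E$, $\chi_E$ for its characteristic function, and $f^\pm$ for the positive and negative parts of $f$. The area of the unit sphere is $\omega$, with $\omega=2$ if $d=1$. For $R\in[0,+\infty]$ we set
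\[
G_R(z):=|z|^{1-d}\chi_{B_R}(z),\qquad\text{so that}\qquad\int G_R=\omega R .
\]
Integrals in which no measure is indicated are taken with respect to $\Leb$. The $p$-moment of a density is $\Mom_p(\rho):=\int|x|^p\rho$. The distances $W_p$ are taken between measures of equal finite mass, without normalization, and may be infinite.

Test functions $\zeta$ belong to $C^1_c(\R^d)$. When $\gamma\ll\Leb$, the relations involving them extend by mollification to Lipschitz functions with compact support. The letter $C$ denotes a positive constant, and $A\asymp B$ means $C^{-1}B\le A\le CB$. Three standard pointwise inequalities are collected in Lemma \ref{lem:app}.

\subsection{Action densities}

An \emph{action density} is a convex l.s.c.\ function $\phi:[0,1]\times\R^d\to[0,+\infty]$ such that $\phi(r,0)=0$, $\phi(r,tw)=|t|^p\phi(r,w)$ for $t\ne0$, and $0<\phi(r,w)<+\infty$ for $0<r<1$, $w\ne0$. This is the class $\mathcal A_p(0,1)$ of \cite{LM}. The class $\mathcal A_p(a,b)$ reduces to it through the substitution $\rho\mapsto(\rho-a)/(b-a)$, $w\mapsto w/(b-a)$.

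Writing $((1-s)r+sr',w)=(1-s)(r,0)+s(r',w/s)$, we get
\begin{equation}\label{scal}
\phi((1-s)r+sr',w)\le s^{1-p}\phi(r',w),\qquad r,r'\in[0,1],\ s\in(0,1].
\end{equation}
In particular $\phi(r,w)\ge2^{1-p}\phi(1/2,w)\ge C^{-1}|w|^p$ for all $r$.

A \emph{mobility} is a continuous concave function $h$ on $[0,1]$, positive in $(0,1)$. It defines the action density $\phi_h(r,w):=|w|^p/h(r)^{p-1}$, with the convention $0/0=0$. By \cite[Proposition 2.2]{LM}, every action density satisfies $\phi\le\phi_h$ for some mobility $h$. \emph{From now on $h$ is a mobility with $\phi\le\phi_h$.} We shall use the function
\begin{equation}\label{uh}
\uh(s):=\min_{[s/2,\,1-s/2]}h=\min\{h(s/2),h(1-s/2)\},\qquad s\in[0,1].
\end{equation}
It is concave and nondecreasing, and $\uh(s)\ge s\,h(1/2)$.

\subsection{The distance}

Let $\gamma$ be a nonnegative Radon measure on $\R^d$. We set
\[
X:=\{\rho\in L^\infty(\gamma):0\le\rho\le1\},\qquad X_c:=\Big\{\rho\in X:\int\rho\dd\gamma=c\Big\}.
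\]
On $X$, the weak$^*$ convergence of the measures $\rho\gamma$ coincides with that of $L^\infty(\gamma)$. By \cite[Proposition 2.3]{LM}, curves of finite action consist of such measures. Thus $\W^p(\rho_0,\rho_1)$ is the infimum of the action $\int_0^1\!\int\phi(\rho_t,w_t)\dd\gamma\dd t$ over the weakly$^*$ continuous curves in $X$ from $\rho_0$ to $\rho_1$ and the Borel fields $w_t$ such that
\begin{equation}\label{CE}
\int\zeta(\rho_t-\rho_0)\dd\gamma=\int_0^t\!\!\int\nabla\zeta\cdot w_s\dd\gamma\dd s\qquad\text{for all }\zeta\text{ and }t\in[0,1].
\end{equation}
By \cite[Propositions 3.1--3.3]{LM}, $\W$ is a weakly$^*$ lower semicontinuous distance with values in $[0,+\infty]$, the infimum is attained when it is finite, and $\W^p$ is jointly convex.

Let $N(f):=\sup\{\int\zeta f\dd\gamma:\|\nabla\zeta\|_{L^q(\gamma)}\le1\}$. Since $\phi\ge C^{-1}|w|^p$, \eqref{CE} gives
\begin{equation}\label{NW}
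N(\rho_1-\rho_0)\le C\,\W(\rho_0,\rho_1).
\end{equation}

\section{Static estimates for the modified Wasserstein distance}\label{sec:static}

In this Section we prove the estimates on which the rest of the paper relies. We say that $w$ is a \emph{flux for $f$} if $\int\zeta f\dd\gamma=\int\nabla\zeta\cdot w\dd\gamma$ for all $\zeta$. For $\sigma\in X$ we define
\[
\|f\|_\sigma:=\inf\Big\{\Big(\int\phi(\sigma,w)\dd\gamma\Big)^{1/p}:\ w\text{ is a flux for }f\Big\}.
\]

\begin{theorem}[Static characterization]\label{th:static}
For $\rho_0,\rho_1\in X$ let $\mathcal S:=\inf_{\sigma\in X}\big(\|\sigma-\rho_0\|_\sigma+\|\sigma-\rho_1\|_\sigma\big)$. Then
\[
\tfrac12\,\mathcal S\le\W(\rho_0,\rho_1)\le p\,\mathcal S .
\]
\end{theorem}

\begin{proof}
The upper bound follows the argument of \cite{Pe,Le}. If $w$ is a flux for $\sigma-\rho_i$, the curve $(1-t^p)\rho_i+t^p\sigma$ with the field $pt^{p-1}w$ solves \eqref{CE}. By \eqref{scal} its action is at most $p^p\int\phi(\sigma,w)\dd\gamma$. Hence $\W(\rho_i,\sigma)\le p\|\sigma-\rho_i\|_\sigma$, and we use the triangle inequality.

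Conversely, given a curve of finite action, let $\sigma:=\int_0^1\rho_t\dd t$. Then $\int_0^1(1-t)w_t\dd t$ is a flux for $\sigma-\rho_0$, and $\int_0^1tw_t\dd t$ is a flux for $\rho_1-\sigma$. By Jensen's inequality, both $\|\sigma-\rho_i\|^p_\sigma$ are bounded by the action.
\end{proof}

The next definition describes data from which a good $\sigma$ can be built.

\begin{definition}[Carrying pairs]
Let $f,\varrho\in L^\infty(\gamma)$ with $\varrho\ge0$. A pair $(\lambda,g)$, with $\lambda\in X$ and $0\le g\in L^1_{\rm loc}(\gamma)$, \emph{carries $f$ with supply $\varrho$} if for all $\zeta$
\begin{align}
\Big|\int\zeta f\dd\gamma\Big|&\le\int|\nabla\zeta|\,g\dd\gamma,\label{C1}\\
\int|\zeta|\lambda\dd\gamma&\le\int|\zeta|\varrho\dd\gamma+\int|\nabla\zeta|\,g\dd\gamma.\label{C2}
\end{align}
\end{definition}

Suppose that \eqref{C1} and \eqref{C2} hold with the right-hand sides multiplied by $K\ge1$, and that $0\le\lambda\le K$. Then $(\lambda/K,Kg)$ is a carrying pair. We say in this case that $(\lambda,g)$ carries $f$ \emph{up to a constant}.

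\begin{lemma}\label{lem:key}
Let $\rho_0,\rho_1\in X$ and $\rho:=(\rho_0+\rho_1)/2$. If $(\lambda,g)$ carries $\rho_1-\rho_0$ with a supply $\varrho\le2\min\{\rho,1-\rho\}$, then
\begin{equation}\label{key}
\W(\rho_0,\rho_1)\le3p\,\Big(\int\frac{g^p}{h\big((1-\lambda)\rho+\lambda/2\big)^{p-1}}\dd\gamma\Big)^{1/p}
\le3p\,\Big(\int\frac{g^p}{\uh(\lambda)^{p-1}}\dd\gamma\Big)^{1/p}.
\end{equation}
The supply $\varrho=|\rho_1-\rho_0|$ is always allowed.
\end{lemma}

\begin{proof}
By \eqref{C1} and the Hahn--Banach theorem in $L^1(g\gamma;\R^d)$, there is a flux $w$ for $\rho_1-\rho_0$ with $|w|\le g$. By \eqref{C2}, the functional $\zeta\mapsto\int\zeta\lambda(\frac12-\rho)\dd\gamma$ is bounded by one half of the norm of $(\zeta,\nabla\zeta)$ in $L^1(\varrho\gamma)\times L^1(g\gamma;\R^d)$. The same theorem then gives a function $v$ with $|v|\le\varrho/2$, and a flux $u$ for $\lambda(\frac12-\rho)-v$ with $|u|\le g/2$. We define
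\[
\sigma:=\tfrac12\big[(1-\lambda)\rho+\lambda/2\big]+\tfrac12\big[\rho-v\big].
\]
Both brackets take values in $[0,1]$. Hence $\sigma\in X$ and $h(\sigma)\ge\frac12h((1-\lambda)\rho+\lambda/2)$. Moreover $(u+w)/2$ and $(u-w)/2$ are fluxes for $\sigma-\rho_0$ and $\sigma-\rho_1$, and they are bounded by $3g/4$. Theorem \ref{th:static} gives the first inequality, with the constant $\frac32\,2^{1/q}p\le3p$. The second one follows from \eqref{uh}.

Finally, $|\rho_1-\rho_0|$ is bounded both by $\rho_0+\rho_1$ and by $2-\rho_0-\rho_1$.
\end{proof}

\begin{lemma}\label{lem:displ}
Let $\gamma=\chi_\Omega\Leb$ with $\Omega$ open and convex, and let $\eta_0,\eta_1\in X_c$ satisfy $W_p(\eta_0,\eta_1)<+\infty$. There is a pair carrying $\eta_1-\eta_0$ with supply $\eta_0$ such that $\int g^p\lambda^{1-p}\dd\gamma\le W_p^p(\eta_0,\eta_1)$.
\end{lemma}

\begin{proof}
Let $\W_0$ be the distance associated with the mobility $r\mapsto r$ on $[0,1]$. If the supports are compact, the displacement interpolation stays in $\overline\Omega$ and has density at most $1$ (see the proof of \cite[Proposition 3.8]{LM}). Hence $\W_0\le W_p$. The same inequality follows in general by restricting a transport plan to $B_n\times B_n$ and using lower semicontinuity.

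Take a minimizing curve $(\eta_t,w_t)$ for $\W_0$, and set $\lambda:=\int_0^1\eta_t\dd t$ and $g:=\int_0^1|w_t|\dd t$. Testing \eqref{CE} with $\zeta$ and with $|\zeta|$ gives \eqref{C1} and \eqref{C2}. The bound is Jensen's inequality.
\end{proof}

\begin{theorem}[Convex domains]\label{th:convex}
Let $\gamma=\chi_\Omega\Leb$ with $\Omega$ open and convex, possibly unbounded. If $\rho_0,\rho_1\in X$ and $f:=\rho_1-\rho_0$ is integrable with zero integral, then
\[
\W(\rho_0,\rho_1)\le\frac{3p}{h(1/2)^{1/q}}\,W_p(f^+,f^-)\le\frac{3p}{h(1/2)^{1/q}}\Big(\Mom_p(f^+)^{1/p}+\Mom_p(f^-)^{1/p}\Big).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:displ} to $f^-$ and $f^+$, and then Lemma \ref{lem:key}, recalling that $\uh(\lambda)\ge\lambda h(1/2)$.
\end{proof}

This already contains the finiteness statements of \cite[Theorems 4.1, 4.3]{LM}. We close the Section with a local lower bound.

\begin{lemma}\label{lem:lower}
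Let $\phi=\phi_h$ and suppose that $\gamma=\Leb$ in $B_r(x_0)$. If $\rho_0$ and $\rho_1$ are equal to the constants $u_0$ and $u_1$ in $B_r(x_0)$, then
\[
\W(\rho_0,\rho_1)\ge C^{-1}r^{1+d/p}\,\Big|\int_{u_0}^{u_1}h(s)^{-1/q}\dd s\Big|,\qquad C=C(d,p).
\]
\end{lemma}

\begin{proof}
Let $\zeta:=[(1-|x-x_0|^2/r^2)^+]^p$. Then $|\nabla\zeta|^q\le(2p/r)^q\zeta$ and $Z:=\int\zeta\asymp r^d$. Along a curve of finite action put $u(t):=Z^{-1}\int\zeta\rho_t$ and $\Phi_t:=\int\phi_h(\rho_t,w_t)\dd\gamma$. The inequalities of H\"older and Jensen give
\[
Z|u'|\le\Phi_t^{1/p}\Big(\int h(\rho_t)|\nabla\zeta|^q\Big)^{1/q}\le\frac{2p}r\,\Phi_t^{1/p}\big(Zh(u)\big)^{1/q}.
\]
Divide by $(h(u)+\delta)^{1/q}$, integrate in time and let $\delta\downarrow0$.
\end{proof}

\section{Densities at finite distance and convergence}\label{sec:finite}

We treat in turn the whole space, finite reference measures, and bounded Lipschitz domains.

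\subsection{The case of reference measure $\Leb$}

Here $\gamma=\Leb$, and the constants depend only on $d$, $p$ and $h$.

\subsubsection{The moment associated with a mobility}

For $s,\lambda,g\ge0$ we define
\[
\hat h(s):=s+\max_{[0,\min\{s,1\}]}h,\qquad\psi(\lambda,g):=\frac{g^p}{\hat h(\lambda)^{p-1}}.
\]
The function $\hat h$ is concave and increasing, $\hat h\ge h$ on $[0,1]$, and $\hat h\le Ch$ on $[0,1/2]$. The function $\psi$ is convex and nonincreasing in $\lambda$. It satisfies $\psi(t\lambda,g)\le t^{1-p}\psi(\lambda,g)$ for $0<t\le1$, and
\begin{equation}\label{sum}
\psi\Big(\sum_{i=1}^n\lambda_i,\sum_{i=1}^ng_i\Big)\le n^{p-1}\sum_{i=1}^n\psi(\lambda_i,g_i).
\end{equation}

Let $H$ be the inverse of the concave increasing bijection $s\mapsto s^{1/p}\hat h(s)^{1/q}$ of $[0,+\infty)$. Then $H$ is convex, $H(\xi)\le\xi$, and $H(t\xi)\le t^pH(\xi)$ for $t\ge1$. Moreover
\begin{equation}\label{H}
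\psi(H(\xi),\xi)=H(\xi),\qquad H(\xi)\le\lambda+\psi(\lambda,\xi)\quad\text{for all }\lambda\ge0 .
\end{equation}
For the inequality, note that $\lambda<H(\xi)$ implies $\psi(\lambda,\xi)\ge\psi(H(\xi),\xi)$.

For $m>0$ we consider the Luxemburg norm
\[
\|u\|_m:=\inf\Big\{\tau>0:\int H(m|u|/\tau)\le m\Big\}.
\]
The properties of $H$ give
\begin{equation}\label{mono}
\|u\|_m\le\|u\|_{L^1},\qquad\|u\|_m\le\|u\|_{m'}\le\frac{m'}m\|u\|_m\quad\text{if }m\le m'.
\end{equation}
If $u\ge0$ and $0<\|u\|_m<+\infty$, then $k[m,u]:=m^{-1}H(mu/\|u\|_m)$ is a probability density. By \eqref{H} and Jensen's inequality, for every $\eta\ge0$ with $\int\eta\le m$,
\begin{equation}\label{kernel}
\int\psi\big(\eta*k[m,u],\,\eta*u\big)\le\int\psi\big(m\,k[m,u],\,mu\big)=m\|u\|_m^p .
\end{equation}

\begin{definition}[$h$-moment]
Let $\tau(m,R):=\|G_R\|_m$. For $\rho\in X_c$, $0<c<+\infty$, we set
\[
T_\rho(r):=\int_{|x|>r}\rho,\qquad R_\rho(m):=\min\{r\ge0:T_\rho(r)\le m\},\qquad
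\Mom_h(\rho):=\int_0^c\tau\big(m,R_\rho(m)\big)^p\dd m .
\]
We call $h$ \emph{confining} if $\tau(1,+\infty)=+\infty$.
\end{definition}

The mobility is confining if and only if $\int_{|z|>r}H(\eps G_\infty)=+\infty$ for some, and then for all, $r,\eps>0$. This always holds if $d=1$. If $d\ge2$ we have
\[
\int_{|z|>1}H(G_\infty)=|B_1|\int_0^{H(1)}\big(H^{-1}(s)^{-d/(d-1)}-1\big)\dd s .
\]
Hence being confining is equivalent to \eqref{confining}.

The function $\tau$ is nondecreasing in both variables and $\omega$-Lipschitz in $R$, and a change of variables gives $\tau(L^dm,LR)=L\tau(m,R)$. Observe that $\Mom_p(\rho)=\int_0^cR_\rho^p\dd m$, and that $\rho\le1$ forces $R_\rho(m)\ge C^{-1}c^{1/d}$ for $m\le c/2$. Therefore
\begin{equation}\label{Mbounds}
C^{-1}c^{1+p/d}\le\Mom_h(\rho)\le\omega^p\,\Mom_p(\rho).
\end{equation}
We shall also use a discrete form of the moment. Let $c_j:=2^{-j}c$ and $y_j(\rho):=c_j^{1/p}\tau(c_j,R_\rho(c_j))$. By \eqref{mono}, for every $J\ge0$,
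\begin{equation}\label{discrete}
\int_0^{c_J}\tau\big(m,R_\rho(m)\big)^p\dd m\le2^p\sum_{j>J}y_j(\rho)^p,\qquad
\sum_{j\ge1}y_j(\rho)^p\le2^{p+1}\Mom_h(\rho).
\end{equation}

\begin{proposition}[Conservation of the mass]\label{prop:mass}
Let $\phi=\phi_h$ with $h$ confining. A curve of finite action starting in $X_c$, $c<+\infty$, remains in $X_c$.
\end{proposition}

\begin{proof}
Fix $r>0$ and $\eps\in(0,1)$, and put $\xi:=\eps G_\infty$. Choose $R>r$ such that $\int_{B_R\setminus B_r}H(\xi)=1$. Let $\zeta$ be the radially nonincreasing Lipschitz function which equals $1$ in $B_r$, vanishes outside $B_R$, and satisfies
\[
|\nabla\zeta|=\omega|z|^{d-1}H(\xi)=\omega\eps H(\xi)/\xi\qquad\text{in }B_R\setminus B_r .
\]
Since $H(\xi)/\xi$ is nondecreasing, we have $\xi'H(\xi)/\xi\le H(\xi)+H(\xi')$ for all $\xi'\ge0$. By \eqref{H},
\[
H(\zeta^{p-1}|w_t|)\le\zeta^p\rho_t+\psi(\zeta^p\rho_t,\zeta^{p-1}|w_t|)\le\zeta^p\rho_t+\phi_h(\rho_t,w_t).
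\]
Thus $M(t):=\int\zeta^p\rho_t$ satisfies $|M'|\le p\omega\eps\big(1+M+\int\phi_h(\rho_t,w_t)\big)$. By Gronwall's lemma, $|M(t)-M(0)|$ is at most $\eps$ times a constant independent of $r$ and $\eps$. Let $r\to+\infty$ and then $\eps\to0$.
\end{proof}

\subsubsection{Comparison with the Wasserstein distance}

We first show that, for densities of finite mass, the degeneracy of $h$ at $1$ costs only a H\"older exponent. For $\eta_0,\eta_1\in X\cap L^1$ let
\[
D(\eta_0,\eta_1):=\inf\Big\{\Big(\int\psi(\lambda,g)\Big)^{1/p}:\ (\lambda,g)\text{ carries }\eta_1-\eta_0\text{ with supply }\eta_0+\eta_1\Big\}.
\]
A pair which carries $\eta_1-\eta_0$ up to a constant bounds $D$ up to a constant. We denote by $U_c$ the uniform probability density on the centred ball of volume $2c$.

\begin{lemma}\label{lem:D}
Whenever the arguments belong to $X\cap L^1$:
\begin{enumerate}
\item $D(\eta_0+\eta_0',\eta_1+\eta_1')\le C\big(D(\eta_0,\eta_1)+D(\eta_0',\eta_1')\big)$;
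\item $D(\eta_0,\eta_2)\le C\big(D(\eta_0,\eta_1)+D(\eta_1,\eta_2)\big)$;
\item $D(\eta_0*\nu,\eta_1*\nu)\le D(\eta_0,\eta_1)$ for every probability measure $\nu$;
\item $D(\eta_0,\eta_1)\le W_p(\eta_0,\eta_1)$ if the masses are equal;
\item if $\int\eta\le c$, then $\eta*U_c\le1/2$ and $D^p(\eta,\eta*U_c)\le Cc^{1+p/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1 and 2, add the two pairs and use \eqref{sum}. In 2 the additional supply $\eta_1$ is removed by applying \eqref{C1} to $|\zeta|$, which gives $\int|\zeta|\eta_1\le\int|\zeta|\eta_0+\int|\nabla\zeta|g$. For 3, average \eqref{C1} and \eqref{C2} over translations and use Jensen's inequality. Statement 4 follows from Lemma \ref{lem:displ} and $\hat h(\lambda)\ge\lambda$. Statement 5 follows from 4, because the convolution moves mass by at most $Cc^{1/d}$.
\end{proof}

\begin{proposition}\label{prop:red}
If $\rho_0,\rho_1\in X$ have masses at most $c$, and $\Lambda:=c^{1/p+1/d}$, then
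\[
\W(\rho_0,\rho_1)\le C\big(D(\rho_0,\rho_1)+\Lambda^{1/q}D(\rho_0,\rho_1)^{1/p}\big).
\]
\end{proposition}

\begin{proof}
Suppose first that $\rho:=(\rho_0+\rho_1)/2\le1-\eps$ with $0<\eps\le1/2$. If $(\lambda,g)$ is admissible for $D$, then $(\eps\lambda,g)$ carries $\rho_1-\rho_0$ with the supply $2\eps\rho\le2\min\{\rho,1-\rho\}$. The function $(1-\eps\lambda)\rho+\eps\lambda/2$ takes values in $[\eps\lambda/2,1-\eps]$. On this interval concavity gives $h\ge C^{-1}\eps\hat h(\lambda)$. By Lemma \ref{lem:key},
\begin{equation}\label{dilute}
\W(\rho_0,\rho_1)\le C\eps^{-1/q}D(\rho_0,\rho_1).
\end{equation}

In the general case, \eqref{dilute} with $\eps=1/4$ and Lemma \ref{lem:D}(5) give $\W(\rho_i,\rho_i*U_c)\le C\Lambda$. As in the proof of \cite[Theorem 4.2]{LM}, we now pass to convex combinations. For $s\in(0,1]$ let $\rho_i^s:=(1-s)\rho_i+s\,\rho_i*U_c\le1-s/2$. The convexity of $\W^p$, \eqref{dilute} and Lemma \ref{lem:D}(3) yield
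\[
\W(\rho_i,\rho_i^s)\le Cs^{1/p}\Lambda,\qquad\W(\rho_0^s,\rho_1^s)\le Cs^{-1/q}D(\rho_0,\rho_1).
\]
Choose $s=\min\{1,D/\Lambda\}$, or let $s\downarrow0$ if $D=0$.
\end{proof}

\begin{theorem}[Comparison without moments]\label{th:Wp}
For all $\rho_0,\rho_1\in X_c$, $c<+\infty$,
\begin{equation}\label{eq:Wp}
\W(\rho_0,\rho_1)\le C\big(W_p(\rho_0,\rho_1)+c^{(1/p+1/d)/q}\,W_p(\rho_0,\rho_1)^{1/p}\big).
\end{equation}
If $\phi=\phi_h$ and $h(s)\le Ls$, then also $W_p\le L^{1/q}\W$, and integrable densities of different masses are at infinite distance.
\end{theorem}

\begin{proof}
Inequality \eqref{eq:Wp} follows from Proposition \ref{prop:red} and Lemma \ref{lem:D}(4). If $h(s)\le Ls$, then \eqref{confining} holds. A curve of finite action therefore has constant mass and is narrowly continuous. By the superposition principle \cite[Theorem 8.2.1]{AGS}, $W_p^p$ is at most $\int_0^1\!\int|w_t|^p\rho_t^{1-p}\dd x\dd t$, which is at most $L^{p-1}$ times the action.
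\end{proof}

The exponent $1/p$ in \eqref{eq:Wp} cannot be increased. Take $h(s)=s(1-s)$, $\rho_0=\chi_{B_1}$ and $\rho_1=(1-\eps)\chi_{B_R}$ with $R^d(1-\eps)=1$ and $\eps$ small. Then $W_p\le C\eps$, while Lemma \ref{lem:lower} gives $\W\ge C^{-1}\eps^{1/p}$.

\subsubsection{Connectivity}

\begin{theorem}[Sharp connectivity in $\R^d$]\label{th:conn}
Let $\phi=\phi_h$, $0<c<+\infty$ and $\rho_0,\rho_1\in X_c$. Then
\begin{align}
\W^p(\rho_0,\rho_1)&\le C\big(\Mom_h(\rho_0)+\Mom_h(\rho_1)\big),\label{upper}\\
\Mom_h(\rho_1)&\le C\big(\Mom_h(\rho_0)+\W^p(\rho_0,\rho_1)\big).\label{lower}
\end{align}
If $h$ is confining and $\Mom_h(\rho_0)<+\infty$, the densities at finite distance from $\rho_0$ are exactly those of $X_c$ with finite $h$-moment. If $h$ is not confining, then $\W^p(\rho_0,0)\le Cc^{1+p/d}$, so that any two integrable densities are at finite distance.
\end{theorem}

\begin{proof}
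\emph{Step 1: proof of \eqref{upper}.} By Proposition \ref{prop:red} and \eqref{Mbounds}, it is enough to show that
\begin{equation}\label{DM}
D^p(\rho_0,\rho_1)\le C\big(\Mom_h(\rho_0)+\Mom_h(\rho_1)\big).
\end{equation}
Let $\rho$ be one of the two densities, with $\Mom_h(\rho)<+\infty$. We construct a pair in two parts. The first spreads the mass inside dyadic annuli, and the second moves it radially.

For $n\in\mathbb Z$ let $\eta_n$ be the restriction of $\rho$ to $\{2^n\le|x|<2^{n+1}\}$, and let $a_n$ be its mass. We omit the indices with $a_n=0$ and set
\[
\lambda_n:=\eta_n*k[a_n,G_{2^{n-1}}],\qquad g_n:=\eta_n*G_{2^{n-1}} .
\]
These functions vanish outside $\{2^{n-1}<|z|<2^{n+2}\}$. For $m$ in the interval $(T_\rho(2^n)-a_n/2,\,T_\rho(2^n))$ we have $m>a_n/2$ and $R_\rho(m)>2^n$, so $\tau(a_n,2^{n-1})\le2\tau(m,R_\rho(m))$. These intervals are disjoint. Hence \eqref{kernel} gives
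\[
\sum_n\int\psi(\lambda_n,g_n)\le\sum_na_n\tau(a_n,2^{n-1})^p\le2^{p+1}\Mom_h(\rho).
\]

Next, let $R_j:=R_\rho(c_j)$, so that $R_0=0$, and set
\[
\lambda_*:=\sum_{j\ge1}c_j\,k[c_j,G_{R_j}]\,\chi_{B_{R_j}\setminus B_{R_{j-1}}},\qquad g_*(z):=T_\rho(|z|)\,|z|^{1-d}.
\]
For $R_{j-1}\le r<R_j$ we have $c_j<T_\rho(r)\le2c_j$. It follows that $\int\lambda_*\le c$ and $T_{\lambda_*}\le2T_\rho$. By \eqref{kernel} and \eqref{discrete} it also follows that
\[
\int\psi(\lambda_*,g_*)\le2^p\sum_{j\ge1}y_j(\rho)^p\le C\Mom_h(\rho).
\]

Put $\lambda:=\lambda_*+\sum_n\lambda_n$ and $g:=g_*+\sum_ng_n$. At each point at most four terms are present, so \eqref{sum} gives $\int\psi(\lambda,g)\le C\Mom_h(\rho)$. Moreover $\int\lambda\le2c$. Integrating \eqref{app2} against $\rho$, we obtain
\begin{equation}\label{toorigin}
\int|\zeta(x)-\zeta(0)|\,\rho(x)\dd x\le C\int|\nabla\zeta|\,g .
\end{equation}
By \eqref{app1},
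\[
\int|\zeta|\lambda_n\le\int|\zeta|\eta_n+C\int|\nabla\zeta|g_n,\qquad
\int|\zeta|\lambda_*\le c|\zeta(0)|+C\int|\nabla\zeta|g_* .
\]
Estimating $c|\zeta(0)|$ by \eqref{toorigin}, we find
\begin{equation}\label{supply}
\int|\zeta|\lambda\le2\int|\zeta|\rho+C\int|\nabla\zeta|\,g .
\end{equation}

Now add the pairs obtained for $\rho_0$ and $\rho_1$, and convolve the sum with $U_c$. The first component becomes at most $2$, and the integral of $\psi$ does not increase under the convolution. By \eqref{toorigin} and \eqref{supply}, the resulting pair carries $(\rho_1-\rho_0)*U_c$ with supply $(\rho_0+\rho_1)*U_c$, up to a constant. This proves \eqref{DM} with $D^p(\rho_0*U_c,\rho_1*U_c)$ on the left. Lemma \ref{lem:D}(2),(5) and \eqref{Mbounds} then give \eqref{DM}.

\medskip
\emph{Step 2: the non-confining case.} Here $\Mom_h(\rho_1)\le c\,\tau(c,+\infty)^p=Cc^{1+p/d}$, so \eqref{lower} follows from \eqref{Mbounds}.

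Let $\eta\in X$ have mass at most $c$, let $R>0$, and put $s:=\|\eta*G_R\|_\infty/(\omega R)$. By \eqref{app1} and \eqref{app0}, the pair
\[
\lambda:=\frac{\eta*G_R}{\omega R}+\eta*k[c,G_\infty-G_R]\le2,\qquad g:=\eta*G_R+\eta*(G_\infty-G_R)
\]
carries $\eta$ with supply $\eta$, up to a constant. By \eqref{sum}, \eqref{kernel} and the monotonicity of $s/\hat h(s)$,
\begin{equation}\label{escape}
D^p(\eta,0)\le Cc\,\Big(R^p\big(s/\hat h(s)\big)^{p-1}+\|G_\infty-G_R\|_c^p\Big).
\end{equation}
The choice $R=c^{1/d}$ gives
\begin{equation}\label{escape2}
D^p(\eta,0)\le Cc^{1+p/d},
\end{equation}
and Proposition \ref{prop:red} gives the same bound for $\W^p(\eta,0)$.

\medskip
\emph{Step 3: proof of \eqref{lower} in the confining case.} Suppose that the right-hand side is finite, and take a minimizing curve. It lies in $X_c$ by Proposition \ref{prop:mass}. Let $\sigma:=\int_0^1\rho_t\dd t$ and $g:=\int_0^1|w_t|\dd t$, so that $\int\psi(\sigma,g)\le\W^p(\rho_0,\rho_1)$. Testing \eqref{CE} with radial cut-off functions, we get for a.e.\ $r>0$
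\begin{equation}\label{flux}
\sup_t|T_{\rho_t}(r)-T_{\rho_0}(r)|\le F(r):=\int_{\partial B_r}g\dd\mathscr H^{d-1}.
\end{equation}
Let $\bar R_j:=\sup_tR_{\rho_t}(c_j)\in[0,+\infty]$ for $j\ge0$. For $j\ge1$ define
\[
r_j:=\max\{\bar R_{j-1},R_{\rho_0}(c_{j+1})\},\qquad S_j:=\{r_j<|z|<\bar R_j\},\qquad E_j:=\int_{S_j}\psi(\sigma,g).
\]
The shells $S_j$, which may be empty, are disjoint. Hence $\sum_jE_j\le\W^p(\rho_0,\rho_1)$.

If $r_j<r<\bar R_j$, then $T_{\rho_t}(r)>c_j$ for some $t$, while $T_{\rho_0}(r)\le c_j/2$. By \eqref{flux}, $F\ge c_j/2$ a.e.\ in this interval. Moreover $\int_{S_j}\sigma\le c_{j-1}=2c_j$. For every $\ell>(E_j/c_j)^{1/p}$, Jensen's inequality on spheres and \eqref{H} now give
\[
\int_{S_j}H\Big(\frac{c_jG_\infty}{2\omega\ell}\Big)\le\int_{S_j}H(g/\ell)\le\int_{S_j}\sigma+\ell^{-p}E_j\le3c_j .
\]
By the convexity of $H$, this implies $\|G_\infty\chi_{S_j}\|_{c_j}\le6\omega(E_j/c_j)^{1/p}$.

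Set $\bar y_j:=c_j^{1/p}\tau(c_j,\bar R_j)$, so that $\bar y_0=0$. Since $G_{\bar R_j}\le G_{r_j}+G_\infty\chi_{S_j}$ a.e., the triangle inequality and \eqref{mono} yield
\[
\bar y_j\le2^{-1/p}\,\bar y_{j-1}+4y_{j+1}(\rho_0)+6\omega E_j^{1/p}.
\]
By iteration,
\begin{equation}\label{hardy}
y_j(\rho_1)\le\bar y_j\le\sum_{i=1}^j2^{-(j-i)/p}\big(4y_{i+1}(\rho_0)+6\omega E_i^{1/p}\big).
\end{equation}
Young's inequality for convolutions in $\ell^p$ and \eqref{discrete} give \eqref{lower}.

The description of the densities at finite distance from $\rho_0$ follows from \eqref{upper}, \eqref{lower} and Proposition \ref{prop:mass}.
\end{proof}

\begin{example}[Power mobilities]
Suppose that $h(s)\asymp s^\alpha$ near $0$, with $0\le\alpha\le1$, and set
\[
\theta:=1+(1-\alpha)(p-1),\qquad\kappa:=p-d(1-\alpha)(p-1),\qquad b:=\frac p{1+\alpha(p-1)}.
\]
Then $H(\xi)\asymp\xi^b$ for bounded $\xi$. Consequently, for $m\le1$ and $R\ge2$,
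\[
\|G_R-G_1\|_m^p\asymp m^{\theta-1}\Big(\int_1^Rr^{(1-d)(b-1)}\dd r\Big)^{p/b}.
\]
The last factor is comparable to $R^\kappa$, to $(\log R)^{p/b}$ or to $1$, according as $\kappa>0$, $\kappa=0$ or $\kappa<0$. Thus $h$ is confining exactly when $\kappa\ge0$. By Fubini's theorem, a density $\rho\in X_c$ is at finite distance from the compactly supported densities of $X_c$ if and only if
\[
\int_1^\infty T_\rho(r)^\theta\,r^{\kappa-1}\dd r<+\infty\quad(\kappa>0),\qquad
\int_1^\infty T_\rho(r)^\theta\,(\log r)^{\alpha(p-1)}\frac{\mathrm dr}r<+\infty\quad(\kappa=0).
\]
There is no condition if $\kappa<0$. For a tail $T_\rho(r)\asymp r^{-\beta}$ and $\kappa\ge0$ the condition is $\beta>\kappa/\theta$, whereas \cite[Theorem 4.1]{LM} requires $\beta>p$. The two thresholds agree only for $\alpha=1$.
\end{example}

\subsubsection{Convergence}

\begin{theorem}[Convergence, confining case]\label{th:conv1}
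Let $\phi=\phi_h$ with $h$ confining, and let $\rho_n,\rho\in X_c$ with $0<c<+\infty$ and $\Mom_h(\rho)<+\infty$. Then $\W(\rho_n,\rho)\to0$ if and only if $\rho_n\weakto\rho$ and $\Mom_h(\rho_n)\to\Mom_h(\rho)$.
\end{theorem}

\begin{proof}
By \eqref{NW}, either condition implies $\rho_n\weakto\rho$. Since the masses are equal, $T_{\rho_n}\to T_\rho$ pointwise. Hence $R_{\rho_n}\to R_\rho$ at the continuity points of $R_\rho$, and the functions $\varphi_n(m):=\tau(m,R_{\rho_n}(m))^p$ converge a.e.\ to $\varphi(m):=\tau(m,R_\rho(m))^p$. They are uniformly bounded on $(\delta,c)$ for every $\delta>0$.

Suppose that $\W(\rho_n,\rho)\to0$. By \eqref{hardy}, the sequence $(y_j(\rho_n))_j$ is dominated by the sum of a fixed element of $\ell^p$ and a sequence whose $\ell^p$ norm tends to $0$ as $n\to\infty$. By \eqref{discrete}, $\limsup_n\int_0^{c_J}\varphi_n\to0$ as $J\to\infty$. Therefore $\int_0^c\varphi_n\to\int_0^c\varphi$.

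Conversely, if the moments converge, then $\varphi_n\to\varphi$ in $L^1(0,c)$ by Scheff\'e's lemma. Let $\delta$ be a continuity point of $R_\rho$. Write $\rho_n=\rho_n'+\rho_n''$, where $\rho_n'$ is the restriction of $\rho_n$ to the ball of radius $R_{\rho_n}(\delta)$, and split $\rho$ in the same way. The inner parts have mass $c-\delta$ and uniformly bounded supports, and $\rho_n'\weakto\rho'$. Hence $D(\rho_n',\rho')\le W_p(\rho_n',\rho')\to0$. The outer parts have mass $\delta$, and $\Mom_h(\rho_n'')=\int_0^\delta\varphi_n$. By Lemma \ref{lem:D}(1) and \eqref{DM},
\[
\limsup_nD^p(\rho_n,\rho)\le C\int_0^\delta\varphi .
\]
Let $\delta\downarrow0$ and apply Proposition \ref{prop:red}.
\end{proof}

\begin{theorem}[Convergence, non-confining case]\label{th:conv2}
Suppose that $h$ is not confining, and let $\rho_n,\rho\in X$ have masses at most $c<+\infty$. Then $\W(\rho_n,\rho)\to0$ if and only if $(\rho_n-\rho)*\zeta\to0$ uniformly in $\R^d$ for every $\zeta\in C^1_c(\R^d)$.
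\end{theorem}

\begin{proof}
Necessity follows from \eqref{NW}, applied to the translates of a test function.

Conversely, the condition implies $\rho_n\weakto\rho$. Fix $L>0$, and let $\rho_n',\rho'$ and $\rho_n'',\rho''$ be the restrictions to $B_L$ and to its complement. Multiply the heavier of $\rho_n'$ and $\rho'$ by the factor which makes the two masses equal. The $W_p$ distance between the resulting densities tends to $0$, and so does the discarded mass. By Lemma \ref{lem:D}(1),(4) and \eqref{escape2}, $D(\rho_n',\rho')\to0$.

We have $(\rho_n'-\rho')*\zeta\to0$ uniformly, because these functions are equi-Lipschitz, are supported in a fixed ball and tend to $0$ pointwise. The same is then true of $(\rho_n''-\rho'')*\zeta$. By density, we may replace $\zeta$ by $G_R\in L^1$ for any finite $R$. Thus
\[
\limsup_n\|\rho_n''*G_R\|_\infty\le\|\rho''*G_R\|_\infty,
\]
and the right-hand side tends to $0$ as $L\to+\infty$.

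Since \eqref{confining} fails, $s/\hat h(s)\to0$ as $s\downarrow0$. We apply \eqref{escape} to $\rho_n''$ and $\rho''$, use Lemma \ref{lem:D}(1),(2), and let $n\to\infty$ and then $L\to+\infty$. This gives
\[
\limsup_nD^p(\rho_n,\rho)\le Cc\,\|G_\infty-G_R\|_c^p .
\]
The right-hand side tends to $0$ as $R\to+\infty$, because $\int H(tG_\infty)<+\infty$ for every $t>0$. Proposition \ref{prop:red} concludes the proof.
\end{proof}

\subsection{The case of a finite reference measure}

Let $\gamma$ be finite and $0<c<\gamma(\R^d)$. We write $\bar u$ for the mean of $u$ with respect to $\gamma$, so that all the elements of $X_c$ have the same mean $\bar\rho\in(0,1)$. We define
\[
K:=\big\{\zeta-\bar\zeta:\ \zeta\in C^1_c(\R^d),\ \|\nabla\zeta\|_{L^q(\gamma)}\le1\big\},\qquad P:=\sup_{\xi\in K}\|\xi\|_{L^1(\gamma)} .
\]
If $\bar f=0$, then $N(f)=\sup_{\xi\in K}\int\xi f\dd\gamma\le P\|f\|_\infty$. In this Subsection $\phi$ is any action density, and the constants depend only on $\phi$ and $\bar\rho$.

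\begin{theorem}[Boundedness]\label{th:bounded}
The following are equivalent:
\begin{enumerate}
\item $\W$ is finite on $X_c\times X_c$;
\item $(X_c,\W)$ is bounded;
\item $P<+\infty$.
\end{enumerate}
In this case $\diam(X_c,\W)\asymp P$, and for $\rho_0,\rho_1\in X_c$
\begin{equation}\label{holderN}
C^{-1}N(\rho_1-\rho_0)\le\W(\rho_0,\rho_1)\le CP^{1/q}N(\rho_1-\rho_0)^{1/p}.
\end{equation}
\end{theorem}

\begin{proof}
Assume 3, and let $\rho_0\ne\rho_1$. Put $\eps:=N(\rho_1-\rho_0)/P\in(0,1]$ and $\sigma:=(1-\eps)\rho_0+\eps\bar\rho$. Then $N(\sigma-\rho_i)\le2\eps P$ for $i=0,1$. By the Hahn--Banach theorem, $\sigma-\rho_i$ has a flux whose $L^p(\gamma)$ norm is at most $2\eps P$. By \eqref{scal}, $\phi(\sigma,w)\le C\eps^{1-p}|w|^p$. Theorem \ref{th:static} gives $\W(\rho_0,\rho_1)\le C\eps^{1/p}P$. Together with \eqref{NW} this proves \eqref{holderN}, and also $\diam X_c\le CP$. Hence 3 implies 2, which implies 1.

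Let $\delta:=\frac12\min\{\bar\rho,1-\bar\rho\}$. If $\|u\|_\infty\le1$, then $\rho^u:=\bar\rho+\delta(u-\bar u)\in X_c$, and \eqref{NW} gives
\begin{equation}\label{test}
\delta\sup_{\xi\in K}\Big|\int\xi u\dd\gamma\Big|\le C\,\W(\rho^u,\bar\rho).
\end{equation}
Under 1, the set $K$ is therefore weakly bounded in $L^1(\gamma)$, and the uniform boundedness principle gives 3. Taking the supremum over $u$ in \eqref{test}, we get $P\le C\diam X_c$.
\end{proof}

\begin{theorem}[Convergence]\label{th:compact}
The distance $\W$ induces the weak$^*$ topology on $X_c$ if and only if $K$ is relatively compact in $L^1(\gamma)$. If $\gamma=\vartheta\chi_\Omega\Leb$, where $\Omega$ is open and $\vartheta,1/\vartheta$ are locally bounded in $\Omega$, this happens if and only if $P<+\infty$.
\end{theorem}

\begin{proof}
If $K$ is relatively compact and $\rho_n\weakto\rho$, then $N(\rho_n-\rho)\to0$, and we use \eqref{holderN}. Conversely, suppose that the two topologies agree. Then $X_c$ is connected for $\W$, so all distances are finite and $P<+\infty$. By \eqref{NW}, the map $u\mapsto\rho^u$ is weak$^*$-to-$N$ continuous on the unit ball of $L^\infty(\gamma)$, which is weakly$^*$ compact and metrizable. So $K$ is a bounded equicontinuous family of functions on this ball. By the Arzel\`a--Ascoli theorem it is relatively compact for the uniform norm, which is the norm of $L^1(\gamma)$.

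For the second statement we must show that $P<+\infty$ implies compactness. This is a phenomenon known from the work of Maz'ya \cite{Ma}, and we include a proof. By Rellich's theorem, every sequence in $K$ has a subsequence converging a.e.\ in $\Omega$. It remains to prove that $K$ is equi-integrable.

If it is not, there are $\delta>0$, $\xi_n\in K$ and $t_n\to+\infty$ such that $v_n:=(|\xi_n|-t_n)^+$ satisfies $\int v_n\dd\gamma\ge\delta$. The sets $A_n:=\{v_n>0\}$ have measure at most $P/t_n$. Passing to a subsequence, we may assume that
\[
\sum_n\gamma(A_n)\le\tfrac12\gamma(\R^d),\qquad\int_{\bigcup_{k>n}A_k}v_n\dd\gamma\le\delta/2\quad\text{for all }n.
\]
The function $v:=\max\{v_1,\dots,v_J\}$ is Lipschitz and constant outside a compact set. It satisfies $\int v\dd\gamma\ge J\delta/2$ and $\|\nabla v\|^q_{L^q(\gamma)}\le J$. Since it vanishes on a set carrying at least half of the measure,
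\[
J\delta/2\le\int v\dd\gamma\le2\int|v-\bar v|\dd\gamma\le2PJ^{1/q}.
\]
This is impossible for large $J$, because $q>1$.
\end{proof}

Thus the conclusions of \cite[Theorems 4.3, 4.4]{LM} hold, for every $p$, on every bounded connected open set with continuous boundary, since such sets satisfy the Poincar\'e inequality \cite{Ma}. They also hold for Gaussian reference measures. Some condition is needed even for bounded connected sets, as the next example shows.

\begin{example}[A bounded domain with infinite distances]
Attach to one side of the unit square in $\R^2$ well separated square rooms of side $4^{-j}$, $j\ge2$, by means of corridors of length $4^{-j}$ and width $4^{-j^2}$. Take a test function equal to $1$ on the $j$-th room and to $0$ on the rest of the domain, except in the $j$-th corridor. One can choose it so that $\|\zeta-\bar\zeta\|_{L^1}\ge C^{-1}16^{-j}$ and $\|\nabla\zeta\|^q_{L^q}\le C4^{jq-j^2}$. Hence $P=+\infty$. For every $p$, $\phi$ and $c$, some pairs in $X_c$ are at infinite distance.
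\end{example}

\subsection{The case of a bounded Lipschitz domain}

Let $\gamma=\chi_\Omega\Leb$, with $\Omega$ bounded, connected and Lipschitz, and let $0<c<|\Omega|$. The constants now depend on $p$, $h$, $\Omega$ and $c$. For $\phi=\phi_h$, \eqref{NW} and the Kantorovich--Rubinstein duality give $W_1\le C\W$ on $X_c$. The optimal estimate in the opposite direction involves
\[
Q(\eps):=\sup_{\eps\le s\le1}\frac{\eps^{1/(d+1)}s^{d/(d+1)}}{\uh(s)},\qquad0<\eps\le1 .
\]

\begin{theorem}[Optimal modulus of continuity]\label{th:modulus}
If $\phi=\phi_h$, then for $0<\eps\le1$
\[
\sup\big\{\W(\rho_0,\rho_1):\ \rho_0,\rho_1\in X_c,\ W_1(\rho_0,\rho_1)\le\eps\big\}\asymp\eps^{1/p}\,Q(\eps)^{1/q}.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $f:=\rho_1-\rho_0$. By duality, $W_1(f^+,f^-)=W_1(\rho_0,\rho_1)\le\eps$. Let $\pi$ be the sum of an optimal plan between $f^+$ and $f^-$ and of its transpose. Its first marginal is $|f|$. With $\ell:=|x-y|$, we have $\ell>0$ $\pi$-a.e.\ and $\int\ell\dd\pi\le2\eps$. For $z\in\Omega$ we write $r:=|z-x|$ and define
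\[
g_0(z):=\int r^{1-d}\Big(\frac\ell{r+\ell}\Big)^2\dd\pi(x,y),\qquad
\lambda_0(z):=\int r^{-d}\Big(\frac r{r+\ell}\Big)^{1/d}\Big(\frac\ell{r+\ell}\Big)^2\dd\pi(x,y).
\]

We first check the carrying inequalities. Average $|\zeta(x)-\zeta(z)|+|\zeta(z)-\zeta(y)|$ over $z\in\Omega\cap B_\ell(x)\subset B_{2\ell}(y)$, and apply \eqref{app3} at $x$ and at $y$. Integrating with respect to $\pi$, we get
\[
\Big|\int_\Omega\zeta f\Big|\le C\int_\Omega|\nabla\zeta|\,g_0 .
\]
On the shell $2^{j-1}\ell\le r<2^j\ell$, $j\in\mathbb Z$, the kernel of $\lambda_0$ is at most $C\beta_j(2^j\ell)^{-d}$, where $\beta_j:=\min\{2^{j/d},4^{-j}\}$. We apply \eqref{app3} with radius $2^j\ell$ and sum over $j$. Since $\sum_j\beta_j<+\infty$ and $\sum_{j:\,A2^j\ell>r}\beta_j\le C\ell^2/(r+\ell)^2$, we obtain
\[
\int_\Omega|\zeta|\lambda_0\le C\int_\Omega|\zeta||f|+C\int_\Omega|\nabla\zeta|\,g_0 .
\]
So, for a suitable $C_0\ge1$, the pair $\lambda:=\min\{1,\lambda_0/C_0\}$, $g:=C_0g_0$ carries $f$ with supply $|f|$.

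Next we estimate $g_0$. Integration in polar coordinates gives $\int_\Omega g_0\le\omega\int\ell\dd\pi\le2\omega\eps$. We also have three pointwise bounds.
\begin{itemize}
\item The ratio of the two kernels is $r^{1-1/d}(r+\ell)^{1/d}\le2\diam\Omega$. Hence $g_0\le C\lambda_0$.
\item By H\"older's inequality,
\[
g_0\le\lambda_0^{d/(d+1)}\Big(\int\frac{\ell^2}{r+\ell}\dd\pi\Big)^{1/(d+1)}\le\lambda_0^{d/(d+1)}(2\eps)^{1/(d+1)}.
\]
\item We split the integral at $r=R$, as in Hedberg's argument \cite{He}. Since $|f|\le1$, we get $g_0\le\omega R+2\eps R^{-d}$. The choice $R=\eps^{1/(d+1)}$ gives $g_0\le C\eps^{1/(d+1)}$.
\end{itemize}
Using the first two bounds where $\lambda<1$ and the third where $\lambda=1$, we find
\[
g\le C\min\big\{\lambda,\ \eps^{1/(d+1)}\lambda^{d/(d+1)}\big\}\le CQ(\eps)\,\uh(\lambda).
\]
For $\lambda<\eps$ the last inequality uses the monotonicity of $s/\uh(s)$. Lemma \ref{lem:key} now gives
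\[
\W^p(\rho_0,\rho_1)\le CQ(\eps)^{p-1}\int_\Omega g\le C\eps\,Q(\eps)^{p-1}.
\]

\emph{Lower bound.} Fix a ball $B^0\subset\Omega$ of radius $r_0$ with $|B^0|<\min\{c,|\Omega|-c\}$. Given $s\in[\eps,1]$, let $r:=\delta(\eps/s)^{1/(d+1)}$, where $\delta\le r_0/3$ will be fixed below. Take two tangent balls $B,B'\subset B^0$ of radius $r$, with disjoint interiors. In $B^0$ we set $\rho_0:=\frac s2\chi_{B'}$ and $\rho_1:=\frac s2\chi_B$. In $\Omega\setminus B^0$ we give both densities the constant value which makes their mass equal to $c$; this value lies in $(0,1)$.

Then $W_1(\rho_0,\rho_1)\le sr|B|=\delta^{d+1}|B_1|\eps$, which is at most $\eps$ if $\delta$ is small. By concavity $h\le2h(s/2)$ on $[0,s/2]$. Lemma \ref{lem:lower}, applied in $B$, gives
\[
\W^p(\rho_0,\rho_1)\ge C^{-1}\frac{r^{p+d}s^p}{h(s/2)^{p-1}}\ge C^{-1}\eps\,\Big(\frac{\eps^{1/(d+1)}s^{d/(d+1)}}{h(s/2)}\Big)^{p-1}.
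\]
Replacing $\rho_i$ by $1-\rho_i$ in $B^0$, and adjusting the outer constant, we get the same bound with $h(1-s/2)$ in place of $h(s/2)$. We conclude by taking the supremum over $s$.
\end{proof}

For $h(\rho)=\rho^\alpha(1-\rho)^\beta$ with $\alpha,\beta\in[0,1]$, we have $\uh(s)\asymp s^{\max\{\alpha,\beta\}}$, and the modulus is the power of $\eps$ with exponent \eqref{exponent}. For every action density, the bound $\uh(s)\ge sh(1/2)$ gives $Q\le C$, and hence $\W^p\le CW_1$. In the model case $h(\rho)=\rho(1-\rho)$ this is sharp.

\subsection{Appendix: pointwise inequalities}

We prove here the standard inequalities used above; compare \cite[Lemma 7.16]{GT}.

\begin{lemma}\label{lem:app}
Let $\zeta\in C^1_c(\R^d)$ and $x\in\R^d$. If $k\ge0$ is radial and integrable, and $T_k(r):=\int_{|y|>r}k$, then
\begin{equation}\label{app1}
\int|\zeta(x+z)-\zeta(x)|\,k(z)\dd z\le\frac1\omega\int|\nabla\zeta(x+z)|\,T_k(|z|)\,|z|^{1-d}\dd z .
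\end{equation}
Moreover
\begin{align}
|\zeta(x)|&\le\frac1\omega\int|\nabla\zeta(x+z)|\,G_\infty(z)\dd z,\label{app0}\\
|\zeta(x)-\zeta(0)|&\le C(d)\int|\nabla\zeta(z)|\big(G_{|x|/4}(z-x)+G_{|x|}(z)\big)\dd z .\label{app2}
\end{align}
If $\Omega$ is a bounded connected Lipschitz domain, there is $A\ge1$ such that $|\Omega\cap B_s(x)|\ge s^d/A$ for $x\in\Omega$ and $s\le\diam\Omega$, and such that for all $x\in\Omega$ and $s>0$
\begin{equation}\label{app3}
s^{-d}\int_{\Omega\cap B_s(x)}|\zeta(z)-\zeta(x)|\dd z\le A\int_{\Omega\cap B_{As}(x)}|\nabla\zeta(z)|\,|z-x|^{1-d}\dd z .
\end{equation}
\end{lemma}

\begin{proof}
Inequalities \eqref{app1} and \eqref{app0} follow by integrating $|\nabla\zeta|$ along the rays from $x$ and averaging over the directions. The same computation shows that, for $V$ open and convex and $x\in\overline V$,
\begin{equation}\label{app4}
\int_{V\cap B_s(x)}|\zeta(z)-\zeta(x)|\dd z\le\frac{s^d}d\int_{V\cap B_s(x)}|\nabla\zeta(z)|\,|z-x|^{1-d}\dd z .
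\end{equation}
Apply \eqref{app4} with $V=B_{|x|}$ and $s=2|x|$, at the points $x$ and $0$. For $z\in V$ with $|z-x|\ge|x|/4$ we have $|z-x|^{1-d}\le4^{d-1}|z|^{1-d}$. This gives \eqref{app2}.

The volume bound in $\Omega$ follows from the interior cone condition. There is $s_0>0$ such that each set $\Omega\cap B_{s_0}(x)$, $x\in\Omega$, lies in a subset of $\Omega$ which is the image of a convex open set under a bi-Lipschitz map, with uniform constants. Hence \eqref{app4} gives \eqref{app3} for $s\le s_0$. For $s>s_0$ we use
\[
\int_\Omega|\zeta-\zeta(x)|\le C\int_{\Omega\cap B_{s_0}(x)}|\zeta-\zeta(x)|+C\int_\Omega|\zeta-\bar\zeta|
\]
and the $L^1$ Poincar\'e inequality in $\Omega$, choosing $A$ so large that $As_0>\diam\Omega$.
\end{proof}

\end{document}
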